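\documentclass[final,5p,times,twocolumn]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\val}{\operatorname{Val}}
\newcommand{\Zni}{\mathrm{Z}_{\mathrm{NI}}}
\newcommand{\Zarc}{\mathrm{Z}_{\mathrm{RNI}}}
\newcommand{\Zpath}{\mathrm{Z}_{\mathrm{RNI}}^{\mathrm{Path}}}
\newcommand{\Zcyc}{\mathrm{Z}_{\mathrm{RNI}}^{\mathrm{Cyc}}}

\begin{document}

\begin{frontmatter}

\title{On the power of randomization in network interdiction: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{interdictor} deletes $\Gamma$ arcs of a network in order to limit
what a \emph{flow player} can deliver. Let $\Zni$ be the value of this game
when the deletion is deterministic, and let $\Zarc$ and $\Zpath$ be its values
when the deletion is random and flows are specified on arcs or on paths,
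respectively. Bertsimas, Nasrabadi, and Orlin established the tight bounds
$\Zni\le(\Gamma+1)\Zarc$, $\Zni\le(\Gamma+1)\Zpath$, and
$\Zarc\le\Gamma\Zpath$. We derive all three from one minimum cut and an
elementary comparison of the two payoffs. The proof uses neither a minimax
theorem nor parametric optimization. We also show that the third bound depends
on their convention that no flow is sent around cycles. Without it, the first
two bounds remain valid and tight, while the best constant in the third becomes
$\Gamma+1$.
\end{abstract}

\begin{keyword}
network flows\sep interdiction\sep randomization\sep minimum cut
\end{keyword}

\end{frontmatter}

\section{Introduction}
How much of the throughput of a network can be destroyed by deleting a few
arcs? The question arises in settings as different as hospital infection
control \cite{Assimakopoulos87} and the security of power grids \cite{SWB04}.
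In the \emph{network interdiction} problem, an interdictor deletes $\Gamma$
arcs, and a flow player then sends a maximum flow through what is left. The
problem goes back to Wollmer \cite{Wollmer64}, and Wood \cite{Wood93} shows
that it is strongly NP-hard.

The flow player is in a worse position if the flow must be fixed before the
deleted arcs are known. Aneja \emph{et al.}~\cite{ACN01} study this situation
for flows on paths and a single deletion. Bertsimas \emph{et al.}~\cite{BNS13}
allow several deletions and introduce an arc-based model with rerouting. The
path-based problem is NP-hard when $\Gamma$ is part of the input \cite{DM20},
and even for every fixed $\Gamma\ge2$ \cite{Matuschke25}. Baffier
\emph{et al.}~\cite{BS14,BSHI16} approximate it within a factor $\Gamma+1$
using multiroute flows \cite{AO02,Kishimoto96}.

Bertsimas, Nasrabadi, and Orlin \cite{BNO} let the interdictor randomize. Their
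main result (Theorem~6; we use the numbering of the arXiv version throughout)
gives tight bounds on the gaps between the deterministic value and the two
randomized values. Their proof first exchanges the order of play by a minimax
theorem. It then optimizes a common cap on all arc flows, perturbs the optimal
cap in both directions to obtain two minimum cuts, and concludes with a
five-part lemma that relies on a cut formula from \cite{BNS13}. This analysis
also yields approximation guarantees, which are not our subject here.

\paragraph{Our contribution}
We give a short proof of that theorem, assuming only the max-flow min-cut
theorem and flow decomposition.
\begin{enumerate}
\item \emph{\textbf{One cut:}} We do not optimize the cap. Any cap larger than
the randomized value will do, and so will any minimum cut for that cap. This
gives both bounds with constant $\Gamma+1$.

\item \emph{\textbf{One comparison:}} The same cut gives the bound with constant
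$\Gamma$, unless none of its arcs reaches the cap. In that case the interdictor
simply plays her path-based strategy in the arc-based game. This works because
a deletion costs the flow player at most $\Gamma$ times as much on paths as on
arcs.

\item \emph{\textbf{Cycles:}} The definition of a flow in
\cite[Section~2]{BNO} permits flow around cycles, but such flow is later taken
to be zero \cite[proof of Theorem~5]{BNO}. We adopt this convention, and we show
that the bound with constant $\Gamma$ is false without it. We determine the
tight constants under both readings.
\end{enumerate}

Several ingredients are borrowed. Capping the arc flows comes from
\cite{ACN01,BNS13}, and deleting the capped arcs of a minimum cut comes from
\cite[Lemma~3]{BNO}. Comparing the capped flow value with $\Gamma+1$ times the
cap is the basic device of multiroute flows, so our argument for the first two
bounds is close in spirit to \cite{BS14,BSHI16}. Our two tight examples are
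those of \cite{BNO} with adjusted capacities. We have not found the short
derivation of the third bound, or the counterexample with cycles, in earlier
work.

\section{The interdiction game}
Consider a directed graph $G=(V,E)$, possibly with parallel arcs, with
capacities $u\in\mathbb{R}_+^E$, a source $s$, and a sink $t$. As in \cite{BNO},
no arc enters $s$ or leaves $t$. A \emph{flow} is a vector $0\le x\le u$ whose
inflow and outflow agree at every node other than $s$ and $t$. Its \emph{value}
$\val(x)$ is the inflow at $t$. A flow is \emph{acyclic} if the arcs with
$x_e>0$ contain no directed cycle. A \emph{cut} is the set of arcs leaving a
node set $S$ with $s\in S$ and $t\notin S$. For $A\subseteq E$ we write
$x(A):=\sum_{e\in A}x_e$.

We use two textbook facts (see \cite{AMO93}).
\begin{itemize}
\item \emph{Max-flow min-cut.} The maximum value of a flow equals the minimum
capacity of a cut. The maximum is attained by an acyclic flow, since cancelling
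flow around a cycle does not change the value.
\item \emph{Flow decomposition.} For every acyclic flow $x$ there are weights
$\hat x_P\ge0$ on the $s$-$t$-paths with $\sum_{P\ni e}\hat x_P=x_e$ for all
$e$ and $\sum_P\hat x_P=\val(x)$. In particular,
\begin{equation}\label{eq:arc}
x_e\le\val(x)\qquad\text{for all } e\in E.
\end{equation}
\end{itemize}

Fix an integer $1\le\Gamma\le|E|$, and let $\Omega$ be the family of all sets
of $\Gamma$ arcs, called \emph{scenarios}. The deterministic value is
\[
\Zni:=\min_{\mu\in\Omega}\ \max\{\val(x): x\text{ a flow},\ x(\mu)=0\}.
\]

\section{Randomized interdiction}
A \emph{mixed strategy} is a probability distribution $\alpha$ on $\Omega$. The
flow player learns $\alpha$ and commits to a flow before the scenario is drawn.
The two formulations differ in how much of this flow survives.

\subsection{Arc-based formulation}
Here the flow player may reroute, using at most $x_e$ on each remaining arc
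$e$. The payoff is
\[
f(\mu,x):=\max\{\val(y): y\text{ a flow},\ y\le x,\ y(\mu)=0\}.
\]
Writing $f(\alpha,x)$ for its expectation under $\alpha$, we set
\begin{equation}\label{eq:rni}
\Zarc:=\min_{\alpha}\ \max_{x\text{ an acyclic flow}} f(\alpha,x).
\end{equation}
The restriction to acyclic flows is vacuous when $G$ has no directed cycle. We
remove it in Section~\ref{sec:cycles}. Since the interdictor may always use a
single scenario, $\Zarc\le\Zni$.

\subsection{Path-based formulation}
A \emph{path flow} $z$ assigns weights $z_P\ge0$ to the $s$-$t$-paths so that
$\sum_{P\ni e}z_P\le u_e$ for all $e$. A path that meets the scenario loses its
flow, so the payoff is
\[
g(\mu,z):=\sum_{P:\,P\cap\mu=\emptyset}z_P .
\]
With $g(\alpha,z)$ denoting the expectation, we set
\[
\Zpath:=\min_{\alpha}\ \max_{z\text{ a path flow}} g(\alpha,z).
\]
All these extrema are attained, as the payoffs are continuous and the strategy
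sets are finite unions of polytopes.

\section{The power of randomization}
This section proves the following result.

\begin{theorem}[Bertsimas, Nasrabadi, and Orlin \cite{BNO}]\label{thm:main}
In every network,
\begin{align}
\Zni&\le(\Gamma+1)\,\Zarc,\label{eq:one}\\
\Zni&\le(\Gamma+1)\,\Zpath,\label{eq:two}\\
\Zarc&\le\Gamma\,\Zpath.\label{eq:three}
\end{align}
For every $\Gamma$, each of the three constants is best possible.
\end{theorem}

We need one lemma. It says that in either formulation the flow lost lies
between the average and the sum of the flows on the deleted arcs.

\begin{lemma}\label{lem:loss}
Let $x$ be an acyclic flow with path decomposition $\hat x$. For every
$\mu\in\Omega$,
\[
\val(x)-x(\mu)\le g(\mu,\hat x)\le f(\mu,x)\le\val(x)-\frac{x(\mu)}{\Gamma}.
\]
\end{lemma}

\begin{proof}
The paths that meet $\mu$ have total weight at most $x(\mu)$, which is the first
inequality. The other paths add up to a flow $y\le x$ with $y(\mu)=0$, which
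gives the second. For the third, let $y$ attain $f(\mu,x)$. Then $x-y$ is an
acyclic flow that agrees with $x$ on $\mu$. By \eqref{eq:arc},
$x_e\le\val(x)-\val(y)$ for each $e\in\mu$. Now average over the $\Gamma$ arcs
of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z:=\min\{\Zarc,\Zpath\}$ and take any $\theta>Z$. Let $x^\theta$ be an
acyclic maximum flow, and $C$ a minimum cut, for the capacities
$\min\{u_e,\theta\}$. Every scenario has $x^\theta(\mu)\le\Gamma\theta$. By
Lemma~\ref{lem:loss}, the flow player can therefore secure
$\val(x^\theta)-\Gamma\theta$ in both formulations, and this quantity is at
most $Z<\theta$.

Suppose that $b$ arcs of $C$ have $u_e\ge\theta$, and let $r$ be the total
capacity of the other arcs of $C$. Then
\[
b\theta+r=\val(x^\theta)<(\Gamma+1)\theta .
\]
Hence $b\le\Gamma$, and some scenario contains all $b$ of these arcs. It leaves
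capacity at most $r$ in $C$, so
\begin{equation}\label{eq:key}
\Zni\le r<(\Gamma+1-b)\,\theta .
\end{equation}
Since $b\ge0$ and $\theta>Z$ was arbitrary, \eqref{eq:one} and \eqref{eq:two}
follow.

For \eqref{eq:three}, take any $\theta>\Zpath$, so that \eqref{eq:key} applies.
It suffices to show $\Zarc\le\Gamma\theta$. If $b\ge1$, this follows from
\eqref{eq:key} and $\Zarc\le\Zni$. If $b=0$, then $r$ is the original capacity
of $C$, so every flow has value less than $(\Gamma+1)\theta$. Let $\alpha$ be
optimal in the path-based formulation, and let $x$ be any acyclic flow. The
last and the first inequality of Lemma~\ref{lem:loss} give, for every $\mu$,
\[
\Gamma f(\mu,x)\le\Gamma\val(x)-x(\mu)\le(\Gamma-1)\val(x)+g(\mu,\hat x).
\]
Taking expectations and using $g(\alpha,\hat x)\le\Zpath<\theta$, we get
\[
\Gamma f(\alpha,x)\le(\Gamma-1)(\Gamma+1)\theta+\theta=\Gamma^2\theta .
\]
Thus $\Zarc\le\Gamma\theta$, and \eqref{eq:three} is proved.

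\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick,font=\small,
  nd/.style={circle,draw,fill=gray!15,inner sep=0pt,minimum size=5mm}]
\node at (-0.9,0) {(a)};
\node[nd] (s1) at (0,0) {$s$};
\node[nd] (v1) at (3.2,0) {$v$};
\node[nd] (t1) at (6.4,0) {$t$};
\draw[->] (s1) -- node[above]{$K\times 1$} (v1);
\draw[->] (v1) -- node[above]{$(\Gamma+1)\times K$} (t1);

\node at (-0.9,-1.9) {(b)};
\node[nd] (s2) at (0,-2.7) {$s$};
\node[nd] (v2) at (3.2,-2.7) {$v$};
\node[nd] (t2) at (6.4,-2.7) {$t$};
\node[nd] (w2) at (3.2,-1.0) {$w$};
\draw[->] (s2) -- node[below]{$K\times 1$} (v2);
\draw[->] (v2) -- node[below]{$\Gamma\times K$} (t2);
\draw[->] (s2) -- node[above left]{$\Gamma K$} (w2);
\draw[->] (w2) -- node[right,pos=0.7]{$(\Gamma-1)K$} (v2);
\draw[->] (w2) -- node[above right]{$K$} (t2);

\node at (-0.9,-4.4) {(c)};
\node[nd] (s3) at (0,-4.4) {$s$};
\node[nd] (v3) at (1.9,-4.4) {$v$};
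\node[nd] (w3) at (4.5,-4.4) {$w$};
\node[nd] (t3) at (6.4,-4.4) {$t$};
\draw[->] (s3) -- node[above]{$K\times 1$} (v3);
\draw[->] (v3) to[bend left=20] node[above]{$(\Gamma+1)\times K$} (w3);
\draw[->] (w3) to[bend left=20] node[below]{$\Gamma K$} (v3);
\draw[->] (w3) -- node[above]{$K\times 1$} (t3);
\end{tikzpicture}
\caption{\label{fig:examples}The extremal networks. A label $m\times c$ stands
for $m$ parallel arcs of capacity $c$. Any other label is the capacity of a
single arc.}
\end{figure}

It remains to show tightness. Let $K>\Gamma$ be an integer. In both networks
below, every cut contains either $K$ unit arcs or $\Gamma+1$ arcs of capacity
at least $K$. Hence $\Zni\ge K-\Gamma$.

The first network (Figure~\ref{fig:examples}(a)) consists of $K$ unit arcs
$(s,v)$ and $\Gamma+1$ arcs $(v,t)$ of capacity $K$. The interdictor spares one
arc $(v,t)$, chosen uniformly, and deletes the others. In both formulations the
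payoff is at most the flow on the spared arc, so $\Zarc$ and $\Zpath$ are at
most $K/(\Gamma+1)$. Letting $K\to\infty$ shows that \eqref{eq:one} and
\eqref{eq:two} are tight.

The second network (Figure~\ref{fig:examples}(b)) consists of $K$ unit arcs
$(s,v)$, $\Gamma$ arcs $(v,t)$ of capacity $K$, and arcs $(s,w)$, $(w,v)$,
$(w,t)$ of capacities $\Gamma K$, $(\Gamma-1)K$, $K$, respectively. It has the
stated property: a cut with $v\notin S$ contains the unit arcs, and a cut with
$v\in S$ contains all arcs $(v,t)$ and one of $(s,w)$, $(w,t)$. The capacity
vector $u$ is itself an acyclic flow, and $f(\mu,u)$ is the maximum flow value
after deleting $\mu$. Hence $\Zarc\ge\Zni\ge K-\Gamma$. In the path-based
formulation, the interdictor deletes $(s,w)$ and all arcs $(v,t)$ but one,
chosen uniformly. Only paths $s$-$v$-$t$ can survive. They carry at most $K$
units in total, and each survives with probability $1/\Gamma$. Thus
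$\Zpath\le K/\Gamma$, and letting $K\to\infty$ shows that \eqref{eq:three} is
tight.
\end{proof}

\section{Flows on cycles}\label{sec:cycles}
Let $\Zcyc$ be defined as in \eqref{eq:rni}, but with the maximum taken over
all flows. Flow around a cycle adds no value, yet it reserves capacity that can
be used for rerouting. This leaves \eqref{eq:one} intact but changes
\eqref{eq:three}.

\begin{theorem}\label{thm:cycles}
In every network, $\Zni\le(\Gamma+1)\Zcyc$ and $\Zcyc\le(\Gamma+1)\Zpath$. For
every $\Gamma$, both constants are best possible.
\end{theorem}

\begin{proof}
Since $\Zarc\le\Zcyc\le\Zni$, the two bounds follow from \eqref{eq:one} and
\eqref{eq:two}. The network in Figure~\ref{fig:examples}(a) has no cycles, so
it shows that the first is tight.

For the second, take $K$ unit arcs $(s,v)$, $\Gamma+1$ arcs $(v,w)$ of capacity
$K$, one arc $(w,v)$ of capacity $\Gamma K$, and $K$ unit arcs $(w,t)$, as in
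Figure~\ref{fig:examples}(c). Every cut contains all arcs $(s,v)$, all arcs
$(v,w)$, or all arcs $(w,t)$, so $\Zni\ge K-\Gamma$. Again $u$ is a flow,
though not an acyclic one, and therefore $\Zcyc\ge\Zni\ge K-\Gamma$. Every
$s$-$t$-path uses exactly one arc $(v,w)$. Sparing one of these arcs uniformly
at random and deleting the others gives $\Zpath\le K/(\Gamma+1)$. Now let
$K\to\infty$.
\end{proof}

In particular, the last network has $\Zcyc>\Gamma\Zpath$ as soon as
$K>\Gamma(\Gamma+1)$. The convention on cycles therefore cannot be dropped from
\eqref{eq:three}, even for $\Gamma=1$.

\end{document}
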